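\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{obs}[theo]{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\newcommand{\CD}{\mathrm{CD}}
\newcommand{\CDA}{\mathrm{CD}_A}
\newcommand{\CDH}{\mathrm{CD}_H}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cB}{\overline{B}}
\newcommand{\eps}{\varepsilon}

\title{Conformal dimension under Gromov--Hausdorff convergence:\\ blow-ups, continuity and jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

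\begin{document}
\maketitle

\begin{abstract}
We show that, along any uniformly doubling sequence of compact metric spaces, the upper limit of the conformal Assouad dimensions is at most the conformal Hausdorff dimension of some blow-up of the sequence. This strengthens Cavallucci's upper semicontinuity theorem and removes the connectivity assumptions from Eriksson-Bique's theorem on the equality of conformal dimensions. For uniformly quasi-selfsimilar spaces we prove that the conformal dimension is continuous at every combinatorially Loewner limit, and that in general it can jump from $0$ to an arbitrarily large value.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\eta$ be a homeomorphism of $[0,\infty)$. An injective map $\Phi$ between metric spaces is \emph{$\eta$-quasisymmetric} if $d(x,y)\le t\,d(x,z)$ implies $d(\Phi x,\Phi y)\le\eta(t)\,d(\Phi x,\Phi z)$. Consider all the quasisymmetric images of a compact metric space $X$. The infimum of their Hausdorff dimensions is the \emph{conformal Hausdorff dimension} $\CDH(X)$, and the infimum of their Assouad dimensions is the \emph{conformal Assouad dimension} $\CDA(X)$. Allowing only Ahlfors regular images gives the \emph{Ahlfors regular conformal dimension} $\CD(X)$. One always has
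$$\CDH(X)\le\CDA(X)\le\CD(X).$$
The first inequality can be strict. The second is an equality when $X$ is doubling and uniformly perfect \cite[Proposition 2.2.6]{MT10}.

Cavallucci \cite{Cav25} studied the Gromov--Hausdorff limits of the following spaces.

\begin{defin}\label{def-qss}
Let $L_0\ge1$ and $\rho_0>0$. A compact space $X$ is \emph{$(L_0,\rho_0)$-quasi-selfsimilar} (q.s.s.) if, for all $x\in X$ and $0<\rho\le\rho_0$, there is an $L_0$-biLipschitz embedding $\Phi\colon(B(x,\rho),\frac{\rho_0}{\rho}d)\to X$ whose image contains $B(\Phi x,\rho_0/L_0)$.
\end{defin}

His main theorem says that $\limsup\CD(X_n)\le\CD(X_\infty)$ if the spaces $X_n$ are q.s.s.\ and uniformly perfect, with constants independent of $n$, and converge to $X_\infty$. Our first result reaches a stronger conclusion in a larger class.

\begin{defin}\label{def-se}
Let $c>0$. A compact space $X$ is \emph{$(\eta,c)$-self-embedding} if every closed ball $B\subseteq X$ with more than one point has an $\eta$-quasisymmetric embedding $\Phi\colon B\to X$ with $\diam\Phi(B)\ge c$.
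\end{defin}

\begin{theorem}\label{thm-usc}
Let $X_n$ be $(\eta,c)$-self-embedding spaces converging to $X_\infty$ in the Gromov--Hausdorff sense, and let $Q=\limsup\CDA(X_n)$. Then every quasisymmetric image of $X_\infty$ has positive $Q$-dimensional Hausdorff measure. In particular
$$\limsup_{n\to\infty}\CDA(X_n)\le\CDH(X_\infty).$$
If $Q>0$, then $X_\infty$ contains a non-degenerate continuum.
\end{theorem}

This contains Cavallucci's theorem, by Lemma \ref{lem-qss-se}. Uniform perfectness is no longer assumed, the maps are only quasisymmetric, and their images need not contain any ball. The dimension of the limit is replaced by the smallest of the three.

\begin{ex}\label{ex-torus}
Let $m\ge2$ be an integer and let $X$ be a closed subset of $\mathbb R^d/\mathbb Z^d$ with $mX\subseteq X$. Multiplication by a suitable power of $m$ maps any small ball with more than one point, by a similarity, to a subset of $X$ of diameter at least $\frac1{4m}$. So Theorem \ref{thm-usc} applies to every convergent sequence of such sets.
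\end{ex}

Self-similarity can in fact be dispensed with altogether. A \emph{blow-up} of a sequence $(X_n)$ is a Gromov--Hausdorff limit of rescaled balls $(\cB(x_j,r_j),d/r_j)$, where $x_j\in X_{n_j}$, $r_j>0$ and $n_j\to\infty$.

\begin{theorem}\label{thm-blowup}
Let $X_n$ be compact metric spaces with a common doubling constant, and let $Q=\limsup\CDA(X_n)$. There is a blow-up $T$ of $(X_n)$ all of whose quasisymmetric images have positive $Q$-dimensional Hausdorff measure. If $Q>0$, then $T$ can be chosen to contain a non-degenerate continuum.
\end{theorem}

Both theorems have consequences for constant sequences.

\begin{corollary}\label{cor-equal}
Let $X$ be a compact metric space.
\begin{itemize}
\item[(i)] If $X$ is doubling, then $\CDA(X)$ is the maximum of $\CDH(T)$ over the blow-ups $T$ of $X$.
\item[(ii)] If $X$ is self-embedding, then $\CDH(X)=\CDA(X)$.
\end{itemize}
\end{corollary}

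Part (i) is a conformal analogue of the description of Assouad dimension by weak tangents, due to Furstenberg \cite{Fur08}; see also \cite{KOR18}. Keith and Laakso \cite{KL04} had found weak tangents with curve families of positive modulus in Ahlfors regular spaces of minimal dimension. Part (ii) was proved by Eriksson-Bique \cite{EB24} for connected, locally connected spaces whose balls are uniformly quasisymmetric to open subsets of definite size.

It remains to see whether semicontinuity can be upgraded to continuity. Cavallucci asks for conditions under which it can \cite[Question 1]{Cav25}, and suggests assuming a uniform combinatorial Loewner property. We show that it suffices to assume this property for the limit alone.

\begin{theorem}\label{thm-clp}
Let $X_n$ be $(L_0,\rho_0)$-q.s.s.\ spaces converging in the Gromov--Hausdorff sense to a space $Z$ with the combinatorial Loewner property. Then $\CD(X_n)\to\CD(Z)$.
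\end{theorem}

The property is recalled in Section \ref{sec-clp}. It holds for compact Ahlfors regular Loewner spaces, the square Sierpi\'nski carpet, the Menger sponge and many boundaries of Coxeter groups \cite{BK13}. Theorem \ref{thm-clp} fails for self-embedding spaces, since the finite sets $(m^{-n}\mathbb Z/\mathbb Z)^2$ belong to Example \ref{ex-torus} and converge to the torus.

Some hypothesis on the limit is needed too. The Cantor sets of \cite[Example 1]{Cav25} converge to an interval, but they are not q.s.s.\ with uniform constants (Remark \ref{rem-cantor}). They therefore leave open whether $\CD$ is continuous under the hypotheses of Cavallucci's theorem. It is not.

\begin{theorem}\label{thm-jump}
For every $Q<\infty$ there are $L_0,\rho_0,a_0$ and a sequence of $a_0$-uniformly perfect, $(L_0,\rho_0)$-q.s.s.\ spaces $X_n$, converging in the Gromov--Hausdorff sense to a space $X_\infty$, such that $\CD(X_n)=0$ for all $n$ and $\CD(X_\infty)\ge Q$.
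\end{theorem}

We do not obtain a characterization of the limits at which continuity holds.

The proof of Theorem \ref{thm-blowup} uses a modulus defined by balls of different sizes. This device, and the idea of iterating it until all the balls have comparable size, are due to Eriksson-Bique \cite{EB24}, who built on Pansu \cite{Pan89}. We use a version for discrete chains, which needs no connectivity and can be transferred from a limit to the approximating spaces. The proof of Theorem \ref{thm-clp} concatenates short curves, in the spirit of the supermultiplicative estimates of \cite{BK13}. Theorem \ref{thm-jump} uses a Turing machine without periodic configurations, an idea borrowed from the theory of aperiodic tilings (see for instance \cite{Kar07}).

\section{Preliminaries}

Open and closed balls are denoted by $B(x,r)$ and $\cB(x,r)$, and $\mathcal H^Q$ is the Hausdorff measure. A set is \emph{$s$-separated} if its distinct points are at distance at least $s$. A space is \emph{$D$-doubling} if, for every $r$, each $r/2$-separated subset of a ball of radius $r$ has at most $D$ points. An $s$-separated subset of a ball of radius $Ks$ then has cardinality bounded in terms of $D$ and $K$. A space $X$ is \emph{$a$-uniformly perfect} if $\cB(x,r)\setminus B(x,ar)\neq\emptyset$ whenever $0<r<\diam X$. An \emph{$s$-chain} is a finite sequence of points in which consecutive terms are at distance at most $s$.

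Inverses and compositions of quasisymmetric maps are quasisymmetric. If $\Phi$ is $\eta$-quasisymmetric on a bounded set $B$ and $x\ne y$ are in $B$, then \cite[Proposition 10.8]{Hei01}
\begin{equation}\label{eq-qs}
\frac1{2\eta\big(\diam B/d(x,y)\big)}\le\frac{d(\Phi x,\Phi y)}{\diam\Phi(B)}\le\eta\Big(\frac{2d(x,y)}{\diam B}\Big).
\end{equation}

\begin{lemma}\label{lem-qss-se}
An $(L_0,\rho_0)$-q.s.s.\ space is $(\eta,c)$-self-embedding with $\eta(t)=L_0^2t$ and $c=\rho_0/2L_0$.
\end{lemma}
\begin{proof}
Let $B$ be a closed ball of diameter $b>0$. If $b>\rho_0/2$, use the inclusion. Otherwise take $x\in B$ and restrict to $B$ the map that Definition \ref{def-qss} provides for $B(x,2b)$.
\end{proof}

\begin{lemma}\label{lem-doubling}
The terms of a Gromov--Hausdorff convergent sequence of $(\eta,c)$-self-embedding spaces have a common doubling constant.
\end{lemma}
\begin{proof}
By \eqref{eq-qs}, the embedding of $\cB(x,r)$ sends an $r/2$-separated set to a $c/2\eta(4)$-separated set. The cardinality of the latter is bounded, because a convergent sequence is uniformly totally bounded.
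\end{proof}

\section{Combinatorial modulus and barriers}

Let $X$ be compact and doubling. Choose maximal $10^{-k}$-separated sets $V_k\subseteq X$ with $V_k\subseteq V_{k+1}$, $k\ge0$. Make $V_k$ a graph by joining $v$ and $v'$ when the balls $B(v,10^{1-k})$ and $B(v',10^{1-k})$ meet. Given $x\in V_i$, a function $f\colon V_{i+k}\to[0,\infty)$ is \emph{admissible for $x$} if its sum is at least $1$ on every path of $V_{i+k}$ from $B(x,10^{-i})$ to $X\setminus B(x,2\cdot10^{-i})$. For $p>0$ put
$$M_{p,k}(X)=\sup_{i\ge0}\ \sup_{x\in V_i}\ \inf\Big\{\sum_{v\in V_{i+k}}f(v)^p: f\text{ admissible for }x\Big\}.$$
This is non-increasing in $p$, since one may assume $f\le1$. The next result extends a theorem of Carrasco Piaggio \cite{Car13} to spaces that are not uniformly perfect.

\begin{theo}[Murugan {\cite[Theorem 1.2]{Mur23}}]\label{thm-murugan}
If $X$ is compact and doubling, then $\CDA(X)=\inf\{p>0:\liminf_{k\to\infty}M_{p,k}(X)=0\}$.
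\end{theo}

A chain \emph{crosses} the pair $(x,r)$ if it meets both $\cB(x,r)$ and $X\setminus B(x,2r)$. Consider a finite indexed family of triples $(y_i,t_i,w_i)$, with centres $y_i\in X$, radii $t_i>0$ and weights $w_i\ge0$. Its \emph{$p$-cost} is $\sum w_i^p$. The family \emph{blocks} a chain $\gamma$ if there is a set of indices $I$ such that
\begin{itemize}
\item[(a)] $\gamma$ meets $\cB(y_i,t_i)$ for every $i\in I$;
\item[(b)] the balls $\cB(y_i,4t_i)$, $i\in I$, are pairwise disjoint;
\item[(c)] $\sum_{i\in I}w_i\ge1$.
\end{itemize}

\begin{defin}
Let $0<\delta\le1/5$. A \emph{$\delta$-barrier} for $(x,r)$ is a family as above, with $y_i\in\cB(x,3r)$ and $\delta r\le t_i\le r/5$, that blocks every $\delta r$-chain crossing $(x,r)$.
\end{defin}

The members of a barrier satisfy $\cB(y_i,4t_i)\subseteq\cB(x,4r)$. A chain crossing $(x,r)$ has diameter at least $r>4t_i$, so it crosses $(y_i,t_i)$ as soon as it meets $\cB(y_i,t_i)$.

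\begin{prop}\label{prop-barrier}
Let $X$ be compact and doubling, $p>0$ and $0<\delta\le1/5$. If every pair $(x,r)$ has a $\delta$-barrier of $p$-cost at most $1/2$, then $\CDA(X)\le p$.
\end{prop}
\begin{proof}
Fix $x\in V_i$ and $k\ge2$, and put $r=10^{-i}$ and $s=20\cdot10^{-i-k}<r$. Start with the family consisting of $(x,r,1)$, to which we assign generation $0$. As long as there is a member $(y,t,w)$ with $t\ge s/\delta$, take a $\delta$-barrier $(y_j,t_j,w_j)_j$ for $(y,t)$ of $p$-cost at most $1/2$. Replace $(y,t,w)$ by the triples $(y_j,t_j,ww_j)$, which belong to the next generation. The process stops, because radii shrink by a factor at least $5$ from one generation to the next. The following properties hold at every stage.
\begin{itemize}
\item[(1)] A member of generation $g$ has radius at least $\max\{s,\delta^gr\}$.
\item[(2)] The sum of $2^gw^p$ over all members is at most $1$.
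\item[(3)] Every $s$-chain crossing $(x,r)$ is blocked by a subfamily all of whose members it crosses.
\end{itemize}
The first two are immediate. For (3), suppose that the replaced member $(y,t,w)$ belongs to the subfamily blocking $\gamma$. Since $s\le\delta t$, the barrier for $(y,t)$ blocks $\gamma$. Substitute for $(y,t,w)$ the new members responsible for this. Their total weight is at least $w$, and the two observations preceding the proposition show that disjointness and crossing are preserved.

In the final family all radii are less than $s/\delta$. By (1), all generations are at least $g_k=\log(10^k/20)/\log(1/\delta)-1$. By (2), the $p$-cost is at most $2^{-g_k}$.

For $v\in V_{i+k}$ let $f(v)$ be the largest weight of a member $(y,t,w)$ with $v\in\cB(y,t)$, or $0$ if there is none. Paths in $V_{i+k}$ are $s$-chains, so $f$ is admissible for $x$ by (3). Each ball $\cB(y,t)$ contains at most $C$ points of $V_{i+k}$, where $C$ depends only on $\delta$ and the doubling constant. Hence $M_{p,k}(X)\le C2^{-g_k}\to0$, and Theorem \ref{thm-murugan} applies.
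\end{proof}

\section{Upper semicontinuity}

\begin{proof}[Proof of Theorem \ref{thm-blowup}]
The common doubling constant ensures that $Q<\infty$ and that blow-ups exist. Since $\mathcal H^0$ is the counting measure, we may assume $Q>0$.

\medskip\noindent\textbf{Step 1:} \emph{choice of the blow-up.}

After passing to a subsequence, choose $0<p_n<\CDA(X_n)$ with $p_n\to Q$. By Proposition \ref{prop-barrier}, for $n\ge5$ some pair $(x_n,r_n)$ in $X_n$ has no $\frac1n$-barrier of $p_n$-cost at most $1/2$. Rescale $X_n$ so that $r_n=1$ and put $T_n=\cB(x_n,3)$. By Gromov's compactness theorem we may assume that the $T_n$ lie in one compact space, that their Hausdorff distances $\eps_n$ from a compact set $T$ tend to $0$, and that $x_n\to x\in T$. Up to a scale factor, $T$ is a blow-up.

Every $\frac1n$-chain crossing $(x_n,1)$ has a subchain in $T_n$ that still crosses $(x_n,1)$. Such chains exist, for otherwise the empty family would be a barrier. A subsequential Hausdorff limit of them is a continuum in $T$ joining the compact sets
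$$E=\{z\in T:d(x,z)\le5/4\},\qquad F=\{z\in T:d(x,z)\ge7/4\}.$$
Suppose, for a contradiction, that $\mathcal H^Q(T,d')=0$ for some metric $d'$ such that the identity $(T,d)\to(T,d')$ is quasisymmetric.

\medskip\noindent\textbf{Step 2:} \emph{a family of small cost.}

Put $b=d'(E,F)>0$. Choose $K\ge1$ such that, for $y,y',z\in T$,
\begin{equation}\label{eq-K}
d'(y,z)\le d'(y,y')/K\quad\Longrightarrow\quad d(y,z)\le d(y,y')/20.
\end{equation}
Cover $T$ by finitely many open $d'$-balls $U_i$, with centres $y_i$ and radii $s_i>0$, for which $\sum s_i^Q$ is so small that the numbers
$$w_i=(4K+4)s_i/b,\qquad \tau_i=\sup_{z\in U_i}d(y_i,z)$$
satisfy $\sum w_i^Q<1/2$ and $\tau_i\le1/10$. Fix $0<\kappa\le1/10$ with $\kappa\le d(y_i,y_j)/20$ whenever $y_i\ne y_j$. Put $t_i=\tau_i+\kappa$, and choose $y_{i,n}\in T_n$ within $\eps_n$ of $y_i$. For large $n$ we have $\frac1n\le t_i\le\frac15$ for all $i$, and the family $(y_{i,n},t_i,w_i)_i$ has $p_n$-cost less than $1/2$. The next step therefore contradicts the choice of $(x_n,r_n)$.

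\medskip\noindent\textbf{Step 3:} \emph{for large $n$, this family blocks every $\frac1n$-chain $\gamma\subseteq T_n$ crossing $(x_n,1)$.}

Move each term of $\gamma$ by at most $\eps_n$ to obtain a chain $\bar\gamma$ in $T$. For $n$ large, independently of $\gamma$, we have $2\eps_n<\kappa$, the chain $\bar\gamma$ meets $E$ and $F$, and its steps have $d'$-length at most $\min_is_i$.

List the balls $U_i$ that meet $\bar\gamma$ in order of non-increasing radius. Retain $i$ if $d'(y_i,y_j)>K(s_i+s_j)$ for every $j$ retained earlier, and let $I$ be the set of retained indices. Condition (a) holds because $2\eps_n<\kappa$. For distinct $i,j\in I$, \eqref{eq-K} gives $\tau_i,\tau_j\le d(y_i,y_j)/20$. Hence
$$4t_i+4t_j\le\tfrac45\,d(y_i,y_j)<d(y_{i,n},y_{j,n}),$$
which gives (b).

Every term of $\bar\gamma$ is within $d'$-distance $(2K+1)s_i$ of $y_i$ for some $i\in I$. Along $\bar\gamma$ the function $d'(\cdot,E)$ passes from $0$ to at least $b$, in steps of size at most $\min_is_i$. So the intervals with centres $d'(y_i,E)$ and radii $(2K+2)s_i$, $i\in I$, cover $[0,b]$. Comparing lengths gives (c).
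\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-usc}]
We may assume $Q>0$. By Lemma \ref{lem-doubling}, Theorem \ref{thm-blowup} applies. It gives a blow-up $T$ with $\diam T>0$, which is the limit of rescaled closed balls $B_j$ of $X_{n_j}$. Let $\Phi_j\colon B_j\to X_{n_j}$ be the embeddings of Definition \ref{def-se}. Fix a non-principal ultrafilter $\omega$, and identify $T$ and $X_\infty$ with the ultralimits of the $B_j$ and of the $X_{n_j}$.

We have $\diam B_j\to\diam T$ and $c\le\diam\Phi_j(B_j)\le\sup_n\diam X_n<\infty$. By \eqref{eq-qs}, the formula $\Phi(\lim_\omega a_j)=\lim_\omega\Phi_j(a_j)$ defines an injective map $T\to X_\infty$. It is $\eta$-quasisymmetric, by continuity of $\eta$. Thus every quasisymmetric image of $X_\infty$ contains a quasisymmetric image of $T$, and all the assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-equal}]
A blow-up $T$ of $X$ is a subset of a weak tangent of $X$ or of a rescaled copy of $X$. So $\CDH(T)\le\CDA(T)\le\CDA(X)$, by \cite[Proposition 6.1.7]{MT10}. Theorem \ref{thm-blowup} for the constant sequence gives a $T$ for which equality holds. Part (ii) is Theorem \ref{thm-usc} for the constant sequence.
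\end{proof}

\section{Continuity at combinatorially Loewner spaces}\label{sec-clp}

Let $Z$ be a compact, doubling, arcwise connected space with more than one point, and let $Q>1$. Fix maximal $2^{-k}$-separated sets $W_k\subseteq Z$. For a curve $\sigma$ let $W_k(\sigma)=\{v\in W_k:B(v,2^{-k})\cap\sigma\ne\emptyset\}$. For a family of curves $\Gamma$ let $\Mod_k(\Gamma)$ be the infimum of $\sum_{W_k}f^Q$ over the functions $f\ge0$ with $\sum_{W_k(\sigma)}f\ge1$ for all $\sigma\in\Gamma$. This is monotone and subadditive in $\Gamma$.

Following \cite[Definition 2.4]{BK13}, $Z$ has the \emph{combinatorial $Q$-Loewner property} if there are positive increasing functions $\phi,\psi$ on $(0,\infty)$, with $\psi(t)\to0$ as $t\to0$, such that
$$\phi(t)\le\Mod_k\{\text{curves joining $A$ and $A'$}\}\le\psi(t),\qquad t=\frac{\min\{\diam A,\diam A'\}}{d(A,A')},$$
for all disjoint continua $A,A'$ of diameter at least $2^{-k}$. We assume this throughout the section and use two known consequences. First, there is $C_Z\ge1$ such that any $z,z'\in Z$ are joined by a curve of diameter at most $C_Zd(z,z')$ \cite[Proposition 2.5]{BK13}. Second, $\CDH(Z)=\CD(Z)=Q$ \cite{EB24}.

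\subsection{Short curves in the limit}

\begin{lemma}\label{lem-annulus}
There is a function $\psi_1$, with $\psi_1(t)\to0$ as $t\to0$, such that the curves meeting both $\cB(z,r)$ and $Z\setminus B(z,R)$ have $\Mod_k\le\psi_1(r/R)$ whenever $2^{-k}\le r\le R/4C_Z$.
\end{lemma}
\begin{proof}
Every ball $\cB(y,t)$ lies in a continuum $E(y,t)\subseteq\cB(y,C_Zt)$, namely the closure of a union of curves issuing from $y$. Cover the sphere $\{y:d(z,y)=R\}$ by $N$ closed balls of radius $R/4C_Z$ centred at points $y_i$ of the sphere, with $N$ depending only on $Z$. Each curve in the family meets $E(z,r)$ and some $E(y_i,R/4C_Z)$. These continua have diameters at least $r$ and distance at least $R/2$, and the first has diameter at most $2C_Zr$. So $\psi_1(t)=N\psi(4C_Zt)$ works.
\end{proof}

\begin{lemma}\label{lem-short}
For every $\kappa\ge1$ there is $L_1\ge4\kappa$ with the following property. Let $0<p<Q$ and $u,\Lambda,\theta>0$, and let $k$ be large enough in terms of these data. Let $A,A'\subseteq\cB(z,\kappa u)$ be continua whose diameters and mutual distance are at least $u/\kappa$, and let $\nu$ be a finite measure on $Z$. Then some curve $\sigma\subseteq B(z,L_1u)$ from $A$ to $A'$ satisfies
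$$\sum_{v\in W_k(\sigma)}\nu\big(B(v,\Lambda2^{-k})\big)^{1/p}\le\theta\,\nu(Z)^{1/p}.$$
\end{lemma}
\begin{proof}
The family $\Gamma$ of curves from $A$ to $A'$ has $\Mod_k\ge\phi_0:=\phi(1/2\kappa^2)$. Choose $L_1\ge4C_Z\kappa$ with $\psi_1(\kappa/L_1)\le\phi_0/4$. The curves of $\Gamma$ that leave $B(z,L_1u)$ then have modulus at most $\phi_0/4$.

We may assume $\nu(Z)=1$. The function $f(v)=\nu(B(v,\Lambda2^{-k}))^{1/p}$ satisfies $\sum_{W_k}f^p\le C_1$, where $C_1$ depends only on $\Lambda$ and $Z$. Fix $\tau>0$ with $C_1\tau^{Q-p}\theta^{-Q}<\phi_0/2$, and call $v$ \emph{heavy} if $f(v)>\tau$. There are at most $C_1\tau^{-p}$ heavy points. The curves of $\Gamma$ have diameter at least $u/\kappa$. By Lemma \ref{lem-annulus}, those for which $W_k(\sigma)$ contains a heavy point have modulus at most $C_1\tau^{-p}\psi_1(3\kappa2^{-k}/u)$. This is at most $\phi_0/4$ for large $k$.

The remaining curves of $\Gamma$ have modulus at least $\phi_0/2$. The function equal to $0$ at heavy points and to $f/\theta$ elsewhere has sum of $Q$-th powers less than $\phi_0/2$. So its sum over $W_k(\sigma)$ is less than $1$ for one of the remaining curves $\sigma$.
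\end{proof}

\subsection{The proof of Theorem \ref{thm-clp}}

Let $X_n\to Z$ be as in the theorem. By Lemmas \ref{lem-qss-se} and \ref{lem-doubling}, the $X_n$ are $D$-doubling for some $D$. Choose positive $\delta_n\to0$ and maps $\pi_n\colon X_n\to Z$ that change distances by at most $\delta_n$ and have $\delta_n$-dense image. We first transfer Lemma \ref{lem-short} to every location and scale of $X_n$.

\begin{prop}\label{prop-transfer}
Let $0<p<Q$. There are $L\ge20$ and $0<\eps\le1/20$ such that the following holds for all large $n$, all $x\in X_n$ and all $0<r\le\rho_0/L$.
\begin{itemize}
\item[(i)] Some $\eps r$-chain joins $x$ to a point at distance at least $2r$ from $x$.
\item[(ii)] Let $\alpha$ be an $\eps r$-chain of diameter at least $2r$ meeting $\cB(x,r)$. Let $10r\le d(x,y)\le11r$, and let $\mu$ be a finitely supported measure on $X_n$. Then there is an $\eps r$-chain $\gamma$ from $\alpha\cap B(x,3r)$ to $\cB(y,r)$ with
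$$\sum_{a\in\gamma}\mu(B(a,L\eps r))^{1/p}\le\mu(B(x,Lr))^{1/p}.$$
\end{itemize}
\end{prop}
\begin{proof}
We choose the constants in the following order. Put $\kappa=12L_0$ and take $L_1$ from Lemma \ref{lem-short}. Take $L\ge4L_0L_1$ so large that $u:=\rho_0/L$ satisfies $2\kappa u<\diam Z$. Put $\Lambda=L_0L+5C_ZL_0$. Let $C_2$ be twice the largest possible cardinality of an $s$-separated set of diameter at most $9C_ZL_0^2s$ in a $D$-doubling space, and put $\theta=1/C_2$. Take $k$ so large that Lemma \ref{lem-short} applies and $\eps:=2^{-k}/u$ is at most $1/(20C_ZL_0^2)$. Write $s=2^{-k}=\eps u$, and take $n$ so large that $\delta_n\le s/10L_0$.

Let $\Phi$ be the map of Definition \ref{def-qss} for $B(x,Lr)$, and put $\Psi=\pi_n\circ\Phi$. In the rest of the proof, balls and chains in the domain of $\Psi$ refer to the metric $d^*=\frac urd$, so that $r$ becomes $u$ and $\eps r$ becomes $s$. We have
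\begin{equation}\label{eq-Psi}
L_0^{-1}d^*(a,a')-\delta_n\le d(\Psi a,\Psi a')\le L_0d^*(a,a')+\delta_n.
\end{equation}
Call $a$ a \emph{lift} of $z\in Z$ if $d(\Psi a,z)\le\delta_n$. The image of $\Phi$ contains $B(\Phi x,\rho_0/L_0)$ and $L_1u\le\rho_0/4L_0$. Therefore every point of $B(\Psi x,L_1u)$ has a lift. By \eqref{eq-Psi}, lifts of points at distance at most $\delta_n$ are within $4L_0\delta_n\le s$ of each other. So, given a curve in $B(\Psi x,L_1u)$, any lifts of its two endpoints are joined by an $s$-chain of lifts of its points. Applying this to a curve in $\cB(\Psi x,3L_0u)$ from $\Psi x$ to a point at distance $3L_0u$ proves (i).

For (ii), take a subchain $\alpha'\subseteq B(x,3u)$ of $\alpha$ with diameter at least $u$. Join consecutive points of $\Psi(\alpha')$ by curves of diameter at most $2C_ZL_0s$, and let $A$ be their union. Let $A'$ be a curve in $\cB(\Psi y,u/2L_0)$ from $\Psi y$ to a point at distance $u/2L_0$. By \eqref{eq-Psi}, the continua $A$ and $A'$ lie in $\cB(\Psi x,\kappa u)$, have diameters at least $u/2L_0$, and are at distance at least $5u/L_0$. Let $\sigma$ be the curve given by Lemma \ref{lem-short}, where $\nu$ is the image under $\Psi$ of the restriction of $\mu$ to $B(x,Lu)$.

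Prolong $\sigma$ along one of the curves forming $A$, so that it starts at $\Psi a_0$ for some $a_0\in\alpha'$. Let $a_1$ be a lift of its other endpoint. Then $d^*(a_1,y)\le u$. Among the $s$-chains from $a_0$ to $a_1$ made of lifts of points of the prolonged curve, let $\gamma$ have the fewest terms. Its non-consecutive terms are more than $s$ apart.

For each $a\in\gamma$ choose $v(a)\in W_k(\sigma)$ with $d(\Psi a,v(a))\le4C_ZL_0s$. By \eqref{eq-Psi}, the terms with a given value of $v(a)$ form a set of diameter at most $9C_ZL_0^2s$. So there are at most $C_2$ of them. Also $d^*(x,a)\le Lu/2$. Hence $B(a,Ls)$ lies in the domain of $\Psi$, and $\Psi$ maps it into $B(v(a),\Lambda s)$. It follows that
$$\sum_{a\in\gamma}\mu(B(a,Ls))^{1/p}\le C_2\sum_{v\in W_k(\sigma)}\nu(B(v,\Lambda s))^{1/p}\le\nu(Z)^{1/p}=\mu(B(x,Lu))^{1/p}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-clp}]
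By Proposition \ref{prop-transfer}(i), $X_n$ is uniformly perfect for large $n$, so $\CD(X_n)=\CDA(X_n)$. Theorem \ref{thm-usc} gives $\limsup\CDA(X_n)\le Q$. We fix $0<p<Q$ and prove that $\CDA(X_n)\ge p$ for large $n$.

Take $L,\eps$ from Proposition \ref{prop-transfer}, and fix $R=10^{-i}\le\min\{\rho_0/L,\diam Z/10\}$. Let $n$ be large, write $X=X_n$, and pick $x_*\in V_i$. Since $Z$ is connected, there is an $\eps R/50$-chain $\gamma_0$ in $X$ from $x_*$ to a point at distance at least $4R$. Let $N_0$ be its number of terms.

Let $k\ge2$ and let $f$ be a function on $V_{i+k}$ admissible for $x_*$. Let $\mu$ be the measure giving mass $f(v)^p$ to each $v\in V_{i+k}$. Choose $r_0\in(\eps R/50,R/50]$ so that $10^{-i-k}$ is one of the numbers $r_j=\eps^jr_0$, $j\ge0$. Put
$$\ell_j(\gamma)=\sum_{a\in\gamma}\mu(B(a,Lr_j))^{1/p}.$$

\medskip\noindent\textbf{Step 1:} \emph{there are $r_j$-chains $\gamma_j$ such that $\ell_{j+1}(\gamma_{j+1})\le\ell_j(\gamma_j)$ and the endpoints of $\gamma_{j+1}$ are within $11r_j$ of those of $\gamma_j$.}

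The total displacement of each endpoint is at most $12r_0<R/4$, so the endpoints always stay at least $3R$ apart. Suppose that $\gamma_j$ is constructed, and write $r=r_j$. Let $x_0$ be its first term. Let $x_{h+1}$ be the first term after $x_h$ at distance at least $10r$ from $x_h$, as long as there is one. This gives $x_0,\dots,x_H$ with $H\ge1$ and $10r\le d(x_h,x_{h+1})\le11r$. The last term of $\gamma_j$ is within $10r$ of $x_H$.

Let $\alpha_0$ be the chain given by part (i) of Proposition \ref{prop-transfer} at $x_0$. Let $\alpha_{h+1}$ be the chain given by part (ii) for $\alpha_h$, $x_h$ and $x_{h+1}$. It starts on $\alpha_h$, ends in $\cB(x_{h+1},r)$ and has diameter at least $6r$, so the construction can be continued. The union of $\alpha_1,\dots,\alpha_H$ contains an $r_{j+1}$-chain $\gamma_{j+1}$ without repetitions from the first term of $\alpha_1$ to the last term of $\alpha_H$. Its endpoints are as required, and
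$$\ell_{j+1}(\gamma_{j+1})\le\sum_{h<H}\mu(B(x_h,Lr))^{1/p}\le\ell_j(\gamma_j).$$

\noindent\textbf{Step 2:} \emph{conclusion.}

Take $j$ with $r_j=10^{-i-k}$. Replacing each term of $\gamma_j$ by a nearest point of $V_{i+k}$ gives a path from $B(x_*,R)$ to $X\setminus B(x_*,2R)$. By admissibility,
$$1\le\ell_j(\gamma_j)\le\ell_0(\gamma_0)\le N_0\Big(\sum_vf(v)^p\Big)^{1/p}.$$
Thus $M_{p,k}(X)\ge N_0^{-p}$ for all $k\ge2$, and $\CDA(X)\ge p$ by Theorem \ref{thm-murugan}.
\end{proof}

\section{A jump of the conformal dimension}

We first explain why the obvious candidates do not prove Theorem \ref{thm-jump}.

\begin{obs}\label{rem-cantor}
The central Cantor sets $C_n\subseteq[0,1]$ with first gap $g=1/(2n+1)$ are not q.s.s.\ with uniform constants.
\end{obs}
\begin{proof}
Suppose they are all $(L_0,\rho_0)$-q.s.s. For large $n$, let $x,y$ be the endpoints of the first gap and let $\Phi$ be the map for $B(x,2L_0^2g)$. Then $|\Phi x-\Phi y|\le\rho_0/2L_0$, so all points of $C_n$ between $\Phi x$ and $\Phi y$ are in the image of $\Phi$. They contain a $g$-chain from $\Phi x$ to $\Phi y$. Its preimage crosses the first gap with steps at most $2L_0^3g^2/\rho_0<g$, which is absurd.
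\end{proof}

Our spaces are subsets of the product of an interval and a Cantor set. Horizontal segments will be cut by pairs of incompatible tests placed far apart. In a ball containing only one test of a pair, the incompatibility is removed by an isometry of the Cantor factor, and this keeps the q.s.s.\ constants uniform. A Turing machine forces every segment to meet pairs that are arbitrarily far apart relative to the size of the tests.

\subsection{An aperiodic machine}

A \emph{Turing machine} is a map $S\times\Sigma\to S\times\Sigma\times\{-1,+1\}$, with $S$ and $\Sigma$ finite. It assigns to the current state and the symbol read a new state, a symbol to write and a move of the head. A \emph{configuration} is a state together with a tape in $\Sigma^{\mathbb Z}$, indexed relative to the head. There is a Turing machine with no periodic configuration \cite{BCN02}; see \cite{COT17} for one with four states and three symbols. We fix such a machine. A \emph{return time} of a run is the time between two consecutive visits of the head to the same square.

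\begin{lemma}\label{lem-machine}
Every infinite run has arbitrarily large return times.
\end{lemma}
\begin{proof}
Suppose that the return times are at most $N$. The head cannot stay in a bounded region, since the run would then be eventually periodic. By symmetry, assume that it starts at $0$ and reaches every square $H>0$, for the first time at time $t_H$. If $H\ge N$, it never visits $H-N$ after $t_H$, since this would give a return time at least $2N$.

Choose $N\le H<H'$ such that at times $t_H$ and $t_{H'}$ the state is the same, and so is the word $v$ on the $N$ squares to the left of the head. Let $u$ be the initial word on $[H,H')$. Between these times the machine reads only squares of $[H-N,H')$. It changes the word $vu$ on them into $u'v$, where $u'$ has the same length as $u$. Hence the configuration with this state and tape $\cdots u'u'vuu\cdots$, with the head just to the right of $v$, is periodic. This is a contradiction.
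\end{proof}

\subsection{The construction}

Fix an integer $m\ge6$, a finite set $E$ with at least two elements, and $n\in\{1,2,\dots,\infty\}$. Put $\mathcal A=\Sigma\times\mathbb Z/3\times\mathbb Z/2\times E$. The \emph{cells} of level $\ell\ge0$ are the intervals $[jm^{-\ell},(j+1)m^{-\ell}]\subseteq[-1,2]$, $j\in\mathbb Z$. Each has $m$ \emph{children}, numbered from left to right.

A \emph{track} of level $\ell$ gives each cell of that level a \emph{mark} in $\Sigma\sqcup\{*,\square\}$, where $\square$ means blank. The following operations turn it into a track of level $\ell+1$.
\begin{itemize}
\item \emph{Keep}, $\mathsf K$. Each cell passes its mark to its fifth child. The other children are blank.
\item \emph{Push}, $\mathsf P_z$, for $z\in\Sigma$. The children of a blank cell are marked $\square\,z\,z\,\square\cdots\square$. The children of a cell with mark $y\ne\square$ are marked $\square\,z\,z\,{*}\,y\,{*}\,\square\cdots\square$.
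\item \emph{Read}, $\mathsf R_a$, for $a=(s,\sigma,\beta,e)\in\mathcal A$. Going from left to right, give each non-blank cell a \emph{phase} in $\mathbb Z/3$ and a \emph{parity} in $\mathbb Z/2$. The first one has phase $\sigma$ and parity $\beta$. After a cell of phase $\varphi$, the next non-blank cell has phase $\varphi+1$ if the former is marked $*$, and phase $-\varphi$ otherwise. The parity changes between successive non-blank cells exactly when their left endpoints are at least $nm^{-\ell}$ apart. Erase all marks whose phase is not $1$, and then apply $\mathsf K$.
\end{itemize}
During $\mathsf R_a$, a non-blank cell \emph{fails} in each of three cases: its parity is $1$; its phase is $2$ and its mark is in $\Sigma$; its phase is $0$ and its mark is in $\Sigma\setminus\{s\}$.

\begin{lemma}\label{lem-pop}
Let $J$ be a cell or $[-1,2]$. Apply $\mathsf R_a$, $a=(s,\sigma,\beta,e)$, to a track that equals $\mathsf K^i\mathsf P_z\mathsf T$ over $J$, where $\mathsf T$ is a track over $J$.
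\begin{itemize}
\item[(i)] If no cell in $J$ fails, then $s=z$, $m^i<n$, and the result over $J$ is $\mathsf K^{i+2}\mathsf T$.
\item[(ii)] If $J=[-1,2]$, $n=\infty$ and $a=(z,0,0,e)$, then no cell fails.
\end{itemize}
\end{lemma}
\begin{proof}
The non-blank marks over $J$ form a succession of blocks $zz$ and $zz{*}y{*}$, one for each cell of $\mathsf T$. If a block starts with phase $2$ or $1$, then its first or its second cell fails, respectively. If it starts with phase $0$, then its phases are $0,0$ or $0,0,0,1,2$, and the next block starts with phase $0$. This proves (ii).

It also shows that, in (i), $s=z$ and exactly the marks $y$ survive. These have passed to a fifth child $i+2$ times. Finally, the first two cells of a block have the same parity, and their left endpoints are $m^i$ cell lengths apart. So $m^i<n$.
\end{proof}

To each word $w\in\mathcal A^\ell$ we attach a \emph{row}. It consists of a pair $(q_\ell,s_\ell)\in S\times\Sigma$, two tracks $\mathsf T^-,\mathsf T^+$ of level $\ell$, and a set of cells of level $\ell$ called \emph{alive}. For the empty word we fix any pair $(q_0,s_0)$, both tracks are blank, and only $[0,1]$ is alive. Suppose that the machine sends $(q_\ell,s_\ell)$ to $(q,z,\pm1)$, and let $a=(s,\sigma,\beta,e)$. In the row of $wa$:
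\begin{itemize}
\item the pair is $(q,s)$;
\item $\mathsf T^\mp$ is replaced by $\mathsf P_z\mathsf T^\mp$, and $\mathsf T^\pm$ by $\mathsf R_a\mathsf T^\pm$;
\item the alive cells are the children of alive cells, except the fifth children of the cells that fail during $\mathsf R_a$.
\end{itemize}

Give $\mathcal A^{\mathbb N}$ the metric $m^{-\ell}$, where $\ell$ is the length of the longest common prefix, and give $\mathbb R\times\mathcal A^{\mathbb N}$ the maximum metric. Let $[w]$ be the set of sequences beginning with $w$. We define the compact space
$$X_n=\bigcap_{\ell\ge0}\ \bigcup\big\{c\times[w]:\ w\in\mathcal A^\ell,\ c\text{ is alive for }w\big\}.$$

\subsection{The proof of Theorem \ref{thm-jump}}

\begin{prop}\label{prop-example-qss}
The spaces $X_n$, $n\le\infty$, are $1/m$-uniformly perfect and $(L_0,1)$-q.s.s., with $L_0$ independent of $n$. They converge to $X_\infty$ in the Hausdorff distance.
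\end{prop}
\begin{proof}
The first child of an alive cell is alive. So $\{\min c\}\times[w]\subseteq X_n$ whenever $c$ is alive for $w$. Consequently every point of $X_n$ is at distance exactly $m^{-\ell}$ from some point of $X_n$, for every $\ell\ge0$. This gives uniform perfectness.

If $n>3m^\ell$, no parity change occurs up to level $\ell$, so $X_n$ and $X_\infty$ have the same alive cells at that level. Each corresponding box $c\times[w]$ has diameter $m^{-\ell}$ and meets both spaces. This gives convergence.

Now fix $n$. If $c$ is alive for $w$, let $\hat c$ be the union of $c$ and its two neighbours. The \emph{type} of $(c,w)$ is the row of $w$ over $\hat c$: the pair in $S\times\Sigma$, the marks of the three cells, and which of them are alive. The number of types is at most some $N$ independent of $n$.

\medskip\noindent\textbf{Step 1:} \emph{let $(c,w)$ and $(c',w')$ have the same type, and let $g\colon\hat c\to\hat c'$ be the increasing affine bijection. There is a bijection $h$ of the set of finite words, preserving lengths and prefixes, such that $g$ carries the row of $wv$ over $\hat c$ to the row of $w'h(v)$ over $\hat c'$ for every word $v$.}

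We argue by induction on the length of $v$. Let $a=(s,\sigma,\beta,e)$. The row of $wva$ over $\hat c$ is determined by the row of $wv$ over $\hat c$, by $s$, and by the phase and parity of the first non-blank cell in $\hat c$ of the track being read, if there is one. The rule determining it is invariant under $g$. The maps $\varphi\mapsto\varphi+1$, $\varphi\mapsto-\varphi$ and the parity change are bijections. So, for fixed $wv$, that phase and parity depend bijectively on $(\sigma,\beta)$. The same is true for $w'h(v)$. Hence there is a permutation $a\mapsto a'$ of $\mathcal A$, altering only $(\sigma,\beta)$, for which $h(va)=h(v)a'$ has the required property.

\medskip\noindent\textbf{Step 2:} \emph{every type that occurs does so at a level less than $N$.}

Take an occurrence $(c,w)$ of minimal level $k$. Suppose that two of its ancestors, of levels $j<j'\le k$, have the same type. Step 1 then produces an occurrence of level $k-(j'-j)$, which is impossible. So the $k+1$ ancestors have distinct types.

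\medskip\noindent\textbf{Step 3:} \emph{conclusion.}

Let $x\in X_n$ and $m^{-k-1}<\rho\le m^{-k}$, with $k\ge0$. Choose $c$ alive for $w\in\mathcal A^k$ with $x\in c\times[w]$, and choose $(c',w')$ of the same type and of level $k'<N$. The map $h$ extends to an isometry of $\mathcal A^{\mathbb N}$. By Step 1, the map $\Phi(t,w\xi)=(g(t),w'h(\xi))$ sends $X_n\cap(\operatorname{int}\hat c\times[w])$ onto $X_n\cap(\operatorname{int}\hat c'\times[w'])$. It multiplies distances by $\lambda=m^{k-k'}$. These two sets contain $B(x,\rho)$ and $B(\Phi x,\lambda\rho)$ respectively, so $\Phi$ maps the first ball onto the second. Since $m^{-N}<\lambda\rho\le1$, we can take $L_0=m^N$.
\end{proof}

\begin{prop}\label{prop-segments}
For $n<\infty$ the space $X_n$ contains no non-degenerate continuum. The space $X_\infty$ contains an isometric copy of $[0,1]\times E^{\mathbb N}$.
\end{prop}
\begin{proof}
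Let $n<\infty$. A non-degenerate continuum in $X_n$ is a segment $I\times\{\xi\}$. Suppose there is one, and consider the rows of the prefixes of $\xi$. Take a cell $J\subseteq I$, of level $k$ say, that is a first child. It is blank on both tracks. All its descendants are alive, because their midpoints lie in $I$. So neither $J$ nor any of its descendants fails.

Starting at time $k$, move a head along $\mathbb Z$ as prescribed by the pairs $(q_\ell,s_\ell)$, writing the prescribed symbols. The visited squares on each side of the head form a stack, with the nearest square on top. A move in direction $\pm$ pushes the current square onto the stack on side $\mp$, and pops the stack on side $\pm$ if it is not empty. We claim that, at every time, each track $\mathsf T^\pm$ has the following form over $J$.
\begin{itemize}
\item If the stack on side $\pm$ is empty, the track is blank.
\item Otherwise it is $\mathsf K^i\mathsf P_z\mathsf T$. Here the top square was left $i+1$ steps earlier, $z$ was written on it, and $\mathsf T$ is the track just before that step.
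\end{itemize}
This form is preserved by a push, and by reading a blank track. It is preserved by a pop because of Lemma \ref{lem-pop}(i): the result is $\mathsf K^{i+2}\mathsf T$, and $\mathsf T$ is the track from $i+2$ steps earlier, when the stack was the same as it now is. The claim follows by induction.

Lemma \ref{lem-pop}(i) also shows that, whenever the head returns to a square, the symbol $s_\ell$ is the one last written there. So $(q_\ell,s_\ell)_{\ell\ge k}$ is a run of the machine, on a tape whose initial symbols are those read at first visits. By the same lemma its return times $i+2$ satisfy $m^i<n$. This contradicts Lemma \ref{lem-machine}.

Now let $n=\infty$, and fix a run $(q_\ell,s_\ell)_{\ell\ge0}$ starting with $(q_0,s_0)$. Let $\xi$ have letters $(s_\ell,0,0,e_\ell)$, $\ell\ge1$, with arbitrary $e_\ell\in E$. Repeat the induction with $J=[-1,2]$ and $k=0$. At each pop the new symbol is the one last written on the top square, so no cell fails, by Lemma \ref{lem-pop}(ii). Hence $[0,1]\times\{\xi\}\subseteq X_\infty$ for all these $\xi$.
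\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-jump}]
Proposition \ref{prop-example-qss} gives the uniform constants and the convergence. Let $n<\infty$. Theorem \ref{thm-usc} for the constant sequence $X_n$, together with Proposition \ref{prop-segments}, gives $\CDA(X_n)=0$. So $\CD(X_n)=0$, by uniform perfectness.

The space $E^{\mathbb N}$ is Ahlfors regular of dimension $\log|E|/\log m$. The product of an interval with a compact Ahlfors regular space of dimension $b$ has conformal Hausdorff dimension $1+b$; see \cite{Tys00} and \cite[Chapter 4]{MT10}. Therefore
$$\CD(X_\infty)\ge\CDH\big([0,1]\times E^{\mathbb N}\big)=1+\frac{\log|E|}{\log m},$$
which is at least $Q$ when $E$ is large.
\end{proof}

\end{document}
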